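\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\LD}{\mathcal{L}_{\mathrm{D}}}
\newcommand{\me}{m_{\mathrm{e}}}
\newcommand{\mb}{m_{\mathrm{b}\alpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf The Darwin Limit of the Abraham Model\\ Through Momentum Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kunze and Spohn proved that $N$ weakly charged rigid particles, coupled to
the Maxwell field, follow the Darwin Lagrangian when their distances are of
order $\eps^{-1}$ and their speeds of order $\sqrt\eps$. Over times of order
$\eps^{-3/2}$ the error is $\Or(\sqrt\eps)$ in the positions and
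$\Or(\eps^2)$ in the velocities. We give a short proof of this theorem by
expanding the transferred momentum in place of the force. A bound on the
accelerations then suffices, and one formula yields both the renormalized
masses and the Darwin interaction. The proof also shows that no initial
time interval has to be excluded.
\end{abstract}

\section{Introduction}

Slow charges can be described without reference to their field. In units
with $c=1$, and to second order in the velocities beyond Coulomb's law,
the description is given by Darwin's Lagrangian \cite{D}, \cite[\S65]{LL},
\begin{align}\label{L}
 L(\vec q,\vec v)={}&\sum_{\alpha=1}^N\Big(\frac12m_\alpha v_\alpha^2
 +\frac18m_\alpha^*v_\alpha^4\Big)
 -\frac12\sum_{\alpha\ne\beta}\frac{e_\alpha e_\beta}{4\pi|q_\alpha-q_\beta|}
 \nonumber\\
 &+\frac14\sum_{\alpha\ne\beta}\frac{e_\alpha e_\beta}{4\pi|q_\alpha-q_\beta|}
 \Big(v_\alpha\cdot v_\beta
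 +(v_\alpha\cdot n_{\alpha\beta})(v_\beta\cdot n_{\alpha\beta})\Big).
\end{align}
Here $q_\alpha,v_\alpha,e_\alpha$ are the positions, velocities and charges,
and $n_{\alpha\beta}=(q_\alpha-q_\beta)/|q_\alpha-q_\beta|$.

The Abraham model is a field theory from which (\ref{L}) can be derived with
error bounds. Particle $\alpha$ has a bare mass $\mb>0$ and carries the rigid
charge density $e_\alpha\varphi$. The function
$0\le\varphi\in C_0^\infty(\R^3)$ is radial, is supported in
$|x|\le R_\varphi$, and has integral one. With
$\rho=\sum_\alpha e_\alpha\varphi(x-q_\alpha)$,
$j=\sum_\alpha e_\alpha\varphi(x-q_\alpha)v_\alpha$, $v_\alpha=\dot q_\alpha$
and $\gamma_\alpha=(1-v_\alpha^2)^{-1/2}$, the equations of motion are
\begin{gather}
 \partial_tB=-\nabla\wedge E,\quad \partial_tE=\nabla\wedge B-j,\quad
 \nabla\cdot E=\rho,\quad\nabla\cdot B=0,\label{maxwell}\\
 \frac{d}{dt}(\mb\gamma_\alpha v_\alpha)
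 =e_\alpha\int d^3x\,\varphi(x-q_\alpha)\,(E+v_\alpha\wedge B).\label{lorentz}
\end{gather}
At distances of order $\eps^{-1}$ the Coulomb force is of order $\eps^2$. The
corresponding speeds and times are of order $\sqrt\eps$ and $\eps^{-3/2}$, and
the Darwin terms contribute forces of order $\eps^3$.

Kunze and Spohn \cite[Theorem 2.2]{KS} justified (\ref{L}) in this regime
for small charges. They expand the Lorentz force at each time up to
$\Or(\eps^{7/2})$, with separate Fourier computations for the self-force and
the mutual forces. This requires bounds on $v_\alpha$, $\dot v_\alpha$ and
$\ddot v_\alpha$, which they derive from energy conservation and from decay
estimates for the Maxwell group. The bound on $\ddot v_\alpha$ is the delicate
one. It holds only after an initial time slip, and it was corrected in the
sequel \cite[Lemma 3.3]{KS2}, which goes on to radiation damping. The
expansion is also presented in \cite[Chapter 9]{S}. We know of no proof of
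the theorem by another method.

Our observation is that the force need not be known at each time. It is
enough to know its time integrals up to $\Or(\eps^2)$. At that precision a
retarded acceleration can be replaced by the present one through one
integration by parts, so $\ddot v_\alpha$ never appears. We do this for the
force between two point elements of charge. By homogeneity the error is
uniform in their distance, so that elements of the same particle and of
different particles are treated together. The same representation of the
force bounds $\dot v_\alpha$ in a few lines. Energy estimates, decay estimates
and oscillatory integrals are not needed. We take from the literature only
the well-posedness of the equations and the Li\'enard--Wiechert potentials.

Several ingredients are old. Summing the forces between charge elements
goes back to Abraham and Lorentz, and in Li\'enard--Wiechert form to Herglotz
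and Schott; see the review \cite{SKL}. Writing the potentials in terms of a
projected position is explained in \cite[\S26-1]{F}. The integration by parts
is of the kind familiar from averaging theory. From Kunze and Spohn we take
the continuation of the orbits to negative times \cite{KS0,KS2}, the use of
small charges to close the estimate for $\dot v_\alpha$, and the final
comparison by Gronwall's lemma \cite{KS}.

\section{Main results}

The initial data are those of \cite{KS}. For the particles they are
\begin{equation}\label{data}
 q_\alpha(0)=q_\alpha^0=\eps^{-1}r_\alpha^0,\qquad
 v_\alpha(0)=v_\alpha^0=\sqrt\eps\,u_\alpha^0,
\end{equation}
with distinct $r_\alpha^0$. A unit point charge moving with constant velocity
$v$ has, at displacement $\xi$ from its present position, the potential
\begin{equation}\label{zeta}
 \zeta(\xi,v)=\frac1{4\pi\sigma},\qquad
 \sigma=\big((1-v^2)\xi^2+(\xi\cdot v)^2\big)^{1/2}.
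\end{equation}
Let $\phi_v=\varphi*\zeta(\cdot,v)$, that is,
$\hat\phi_v=\hat\varphi/(k^2-(k\cdot v)^2)$ with the unitary Fourier
transform. Put $E_v=-\nabla\phi_v+(v\cdot\nabla\phi_v)v$ and
$B_v=-v\wedge\nabla\phi_v$. The initial field is
\begin{equation}\label{fdata}
 (E,B)(x,0)=\sum_{\alpha=1}^Ne_\alpha\,
 (E_{v_\alpha^0},B_{v_\alpha^0})(x-q_\alpha^0).
\end{equation}
It is square integrable together with its curl. For such data,
(\ref{maxwell}) and (\ref{lorentz}) have a unique global solution with
$(E,B)\in C^1([0,\infty[,L^2)$, $q_\alpha\in C^2([0,\infty[)$ and
$|v_\alpha|<1$; see \cite{BDD}. The masses in (\ref{L}) are
\[ m_\alpha=\mb+\frac43e_\alpha^2\me,\qquad
 m_\alpha^*=\mb+\frac{16}{15}e_\alpha^2\me,\qquad
 \me=\frac12\int d^3k\,|\hat\varphi(k)|^2k^{-2}. \]

Fix $T,C_*>0$. We work on an interval $I=[0,S\eps^{-3/2}]$, $0<S\le T$, on
which the particles stay apart,
\begin{equation}\label{sep}
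 |q_\alpha(t)-q_\beta(t)|\ge C_*\eps^{-1},\qquad t\in I,\quad\alpha\ne\beta.
\end{equation}
The charges are assumed to satisfy
\begin{equation}\label{small}
 e_\alpha^2\me\le\kappa\,\mb,\qquad\alpha=1,\dots,N,
\end{equation}
where $\kappa>0$ is a numerical constant chosen in Appendix A. Throughout,
$\eps$ is sufficiently small. The threshold for $\eps$ and all constants may
depend on $T$, $C_*$, $\max_\alpha|u_\alpha^0|$ and the parameters of the
model, but not on $\eps$ or $S$.

\begin{lemma}\label{apriori}
Assume (\ref{data}) and (\ref{fdata})--(\ref{small}). Then
$|v_\alpha|\le C_v\sqrt\eps$ and $|\dot v_\alpha|\le C\eps^2$ on $I$.
\end{lemma}

This is proved in Appendix A. On the macroscopic scale the Lagrangian is
\[ \LD(\vec r,\vec u)=\eps^{-1}L(\eps^{-1}\vec r,\sqrt\eps\,\vec u), \]
which is (\ref{L}) with a factor $\eps$ in front of the quartic terms and of
the last sum. Given a matching time $t_0\in I$, the comparison motion
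$r_\alpha(s)$, $u_\alpha=dr_\alpha/ds$, is defined by
\begin{equation}\label{EL}
 \frac d{ds}\frac{\partial\LD}{\partial u_\alpha}
 =\frac{\partial\LD}{\partial r_\alpha},\qquad
 r_\alpha(\eps^{3/2}t_0)=\eps q_\alpha(t_0),\quad
 u_\alpha(\eps^{3/2}t_0)=\eps^{-1/2}v_\alpha(t_0).
\end{equation}

\begin{theorem}\label{main}
Assume (\ref{data}) and (\ref{fdata})--(\ref{small}), and let $t_0\in I$ be
arbitrary. Then the solution of (\ref{EL}) exists without collisions on
$[0,S]$. For all $t\in I$ and all $\alpha$,
\begin{equation}\label{com}
 |q_\alpha(t)-\eps^{-1}r_\alpha(\eps^{3/2}t)|\le C\sqrt\eps,\qquad
 |v_\alpha(t)-\sqrt\eps\,u_\alpha(\eps^{3/2}t)|\le C\eps^2,
\end{equation}
with $C$ independent of $t_0$.
\end{theorem}

The separation may be imposed on the comparison motion instead.

\begin{cor}\label{cor}
Assume (\ref{data}), (\ref{fdata}), (\ref{small}), and let $t_0\in I$ satisfy
$t_0=\Or(\eps^{-1})$. Suppose that the solution of (\ref{EL}) exists on
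$[0,S]$, and that $|r_\alpha^0-r_\beta^0|\ge2C_*$ and
$|r_\alpha(s)-r_\beta(s)|\ge2C_*$ for $s\in[0,S]$, $\alpha\ne\beta$. Then
(\ref{sep}) and (\ref{com}) hold.
\end{cor}

\noindent{\bf Remarks} (i) Theorem 2.2 of \cite{KS} is the estimate
(\ref{com}) for $|e_\alpha|\le\bar e$, for one particular $t_0$ of order
$\eps^{-1}$, and for $t\ge t_0$. There
$S=\min\{\tau_{\mathrm D}-\delta_0,T\}$, with $\tau_{\mathrm D}$ the life span
of the comparison motion. Hypothesis (\ref{sep}) enters that theorem through
\cite[Lemma 2.1]{KS}, where the supremum is to be read as an infimum,
cf.~\cite[Lemma 3.2]{KS2}. The separation of the $r_\alpha$ enters through
\cite[Lemma 4.1]{KS}. Here either of the two suffices, and
$\bar e=(\kappa\min_\alpha\mb/\me)^{1/2}$ depends neither on $T$ nor on the
initial data.\smallskip

\noindent(ii) The choice $t_0=0$ is allowed, with no loss of precision. For
this choice, continuous dependence on the parameter $\eps$ shows that
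Corollary \ref{cor} applies, with $S=T$ and a suitable $C_*$, whenever the
Coulomb motion with masses $m_\alpha$ and data $(r_\alpha^0,u_\alpha^0)$ exists
without collisions on $[0,T]$.

\section{Self-force and mutual forces}\label{forces}

We continue the orbits by $q_\alpha(t)=q_\alpha^0+v_\alpha^0t$ for $t\le0$.
Then $v_\alpha$ is continuous, and $\dot v_\alpha$ is continuous except for a
jump at $t=0$. For $\xi\ne0$ and $|v|<1$ let $\tau(\xi,v)$ be the positive
root of $\tau=|\xi+\tau v|$. Solving the quadratic equation gives
\begin{equation}\label{tau}
 \tau=\frac{\sigma+\xi\cdot v}{1-v^2},\qquad\text{equivalently}\qquad
 \sigma=\tau-v\cdot(\xi+\tau v).
\end{equation}
Fix $\beta$. For $x\ne q_\beta(t)$ define the delay, the retarded velocity and
the displacement from the projected position by
\begin{equation}\label{ret}
 \bar\tau=|x-q_\beta(t-\bar\tau)|,\qquad\bar v=v_\beta(t-\bar\tau),\qquad
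 \bar\xi=x-q_\beta(t-\bar\tau)-\bar\tau\bar v.
\end{equation}
The first equation has exactly one solution, because
$\sup_{t'\le t}|v_\beta(t')|<1$. A bar over a function of $(\xi,v)$ means
evaluation at $(\bar\xi,\bar v)$. This is consistent for $\tau$, since
$\bar\tau=|\bar\xi+\bar\tau\bar v|$. By (\ref{tau}), the Li\'enard--Wiechert
potentials \cite[\S63]{LL} of a unit point charge on the orbit $q_\beta$ are
\[ \phi=\frac1{4\pi\big(\bar\tau-\bar v\cdot(x-q_\beta(t-\bar\tau))\big)}
 =\bar\zeta,\qquad A=\phi\,\bar v=\overline{\zeta v}. \]
Convolve them with $e_\beta\varphi$ and sum over $\beta$. The resulting fields
solve (\ref{maxwell}). At $t=0$ they equal (\ref{fdata}), because
$\bar\xi=x-q_\beta(t)$ and $\bar v=v_\beta^0$ for $t\le0$. By uniqueness for
the linear Maxwell equations they are the true fields. Near $q_\beta(t)$ the
potentials are $\Or(|x-q_\beta|^{-1})$ and their first derivatives are
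$\Or(|x-q_\beta|^{-2})$, so we may differentiate under the convolution.

On a test charge with velocity $w$ the Lorentz force is
$-\frac d{dt}A-\nabla_x(\phi-w\cdot A)$, where
$\frac d{dt}=\partial_t+w\cdot\nabla_x$. Hence (\ref{lorentz}) becomes
\begin{equation}\label{eom}
 \frac d{dt}(\mb\gamma_\alpha v_\alpha)
 =\sum_{\beta=1}^Ne_\alpha e_\beta F_{\alpha\beta},\qquad
 F_{\alpha\beta}(t)=\int d^3z\,g(z)f_{\alpha\beta}(t,z),
\end{equation}
where $g=\varphi*\varphi$ and, at $x=q_\alpha(t)+z$ and $w=v_\alpha(t)$,
\begin{equation}\label{f}
 f_{\alpha\beta}=-\frac d{dt}\,\overline{\zeta v}-\nabla_x\overline U,\qquad
 U(\xi,v,w)=(1-w\cdot v)\,\zeta(\xi,v).
\end{equation}
The bar never acts on $w$. The weight $g$ is a radial probability density,
supported in $|z|\le2R_\varphi$, and Plancherel's theorem gives
\begin{equation}\label{me}
 \int d^3z\,\frac{g(z)}{4\pi|z|}=2\me.
\end{equation}
From now on $0<|z|\le2R_\varphi$, and functions without a bar are evaluated at
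the present values
\[ \xi=q_\alpha(t)+z-q_\beta(t),\qquad v=v_\beta(t),\qquad w=v_\alpha(t). \]
For $\beta=\alpha$ we have $\xi=z$ and $w=v$. For $\beta\ne\alpha$ we have
$|\xi|\ge C_*/(2\eps)$ on $I$.

For functions of time we write $h_1\simeq h_2$ if
\[ \Big|\int_{t_1}^{t_2}dt\,(h_1-h_2)\Big|\le C\eps^2
 \qquad\text{for all }t_1,t_2\in I, \]
uniformly in any parameters, such as $z$. Relations of this kind may be added
and may be averaged over the parameters. Since $|I|\le T\eps^{-3/2}$, two
kinds of terms can be dropped:
\begin{equation}\label{drop}
 \Or(\eps^{7/2})\simeq0,\qquad\frac d{dt}\,\Or(\eps^2)\simeq0.
\end{equation}
In the rest of this section the hypotheses of Lemma \ref{apriori} are in
force.

\begin{lemma}\label{point}
For all $\alpha$ and $\beta$, equal or not,
\begin{equation}\label{key}
 f_{\alpha\beta}\simeq-\frac d{dt}(\zeta v)
 -(1-w\cdot v)\Big(\nabla_\xi\zeta-\frac12(\dot v\cdot\nabla_v)\nabla_v\zeta\Big)
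 -(w\cdot\dot v)\nabla_v\zeta.
\end{equation}
\end{lemma}

The proof is in Appendix B. It remains to insert the binomial series
\begin{equation}\label{series}
 \zeta=\frac{(1-|n\wedge v|^2)^{-1/2}}{4\pi|\xi|}
 =\frac1{4\pi|\xi|}\Big(1+\frac12|n\wedge v|^2+\frac38|n\wedge v|^4+\dots\Big),
 \qquad n=\frac\xi{|\xi|}.
\end{equation}

\subsection{The self-force}

Let $\beta=\alpha$. The term with $\nabla_\xi\zeta$ in (\ref{key}) is odd in
$\xi=z$, so its $g$-average is zero. Since $\xi$ is constant and $w=v$, the
other terms add up to $\frac d{dt}\nabla_v\big(\frac12(1-v^2)\zeta\big)$. The
spherical means of $|n\wedge v|^2$ and $|n\wedge v|^4$ are $\frac23v^2$ and
$\frac8{15}v^4$. Thus, by (\ref{series}) and (\ref{me}),
\[ \frac12(1-v^2)\int d^3z\,g(z)\zeta(z,v)
 =\me(1-v^2)\Big(1+\frac{v^2}3+\frac{v^4}5+\dots\Big)
 =\me\Big(1-\frac23v^2-\frac2{15}v^4+\dots\Big). \]
The omitted part of this power series has a gradient of size
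$\Or(|v|^5)=\Or(\eps^{5/2})$. By (\ref{drop}),
\begin{equation}\label{self}
 F_{\alpha\alpha}\simeq-\me\frac d{dt}
 \Big(\frac43v_\alpha+\frac8{15}v_\alpha^2v_\alpha\Big).
\end{equation}

\subsection{The mutual forces}

Let $\beta\ne\alpha$. Put $V=1/(4\pi|\xi|)$, and let
$H=\frac12V(\mathrm{id}-n\otimes n)$, which is the Hessian matrix of
$|\xi|/8\pi$. The interaction part of (\ref{L}) is
$\frac12\sum_{\alpha\ne\beta}e_\alpha e_\beta\,
\ell(q_\alpha-q_\beta,v_\beta,v_\alpha)$, where
\[ \ell(\xi,v,w)=-(1-w\cdot v)V-w\cdot Hv \]
is even in $\xi$ and symmetric in $v,w$. The series (\ref{series}) starts with
$V+v\cdot Hv$. As $|\xi|^{-1}$ and $v^2$ are $\Or(\eps)$, it gives
\begin{align*}
 \zeta&=V+\Or(\eps^2),&
 \nabla_\xi\zeta&=\nabla_\xi(V+v\cdot Hv)+\Or(\eps^4),\\
 \nabla_v\zeta&=\Or(\eps^{3/2}),&
 \tfrac12(\dot v\cdot\nabla_v)\nabla_v\zeta&=H\dot v+\Or(\eps^4).
\end{align*}
Moreover $\nabla_\xi(v\cdot Hv)$ and $H\dot v$ are $\Or(\eps^3)$, while
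$w\cdot v=\Or(\eps)$ and $w\cdot\dot v=\Or(\eps^{5/2})$. So (\ref{key}) reduces
to
\[ f_{\alpha\beta}\simeq-\frac d{dt}(Vv)-(1-w\cdot v)\nabla_\xi V
 -\nabla_\xi(v\cdot Hv)+H\dot v. \]
Because $H$ is a Hessian and $\dot\xi=w-v$, we have
$\frac d{dt}(Hv)=H\dot v+\nabla_\xi\big((w-v)\cdot Hv\big)$. The right-hand
side above therefore equals $\nabla_\xi\ell-\frac d{dt}\nabla_w\ell$.

The first moments of $g$ vanish. Hence the $g$-average of a function differs
from its value at $z=0$ by at most $C$ times the supremum of its second
$\xi$-derivatives over $|z|\le2R_\varphi$. This is $\Or(\eps^4)$ for
$\nabla_\xi\ell$ and $\Or(\eps^3)$ for $\nabla_w\ell$. By (\ref{drop}),
\begin{equation}\label{mutual}
 F_{\alpha\beta}\simeq\Big(\frac\partial{\partial q_\alpha}
 -\frac d{dt}\frac\partial{\partial v_\alpha}\Big)
 \ell(q_\alpha-q_\beta,v_\beta,v_\alpha).
\end{equation}

\subsection{Summary: the momentum balance}

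We insert (\ref{self}) and (\ref{mutual}) in (\ref{eom}) and use
$\gamma_\alpha v_\alpha=(1+\frac12v_\alpha^2)v_\alpha+\Or(\eps^{5/2})$. The bare
momentum and the contribution of (\ref{self}) combine to
$(m_\alpha+\frac12m_\alpha^*v_\alpha^2)v_\alpha$, the gradient of the kinetic
part of (\ref{L}). This proves

\begin{lemma}\label{balance}
Along the true motion,
$\displaystyle\frac d{dt}\frac{\partial L}{\partial v_\alpha}
\simeq\frac{\partial L}{\partial q_\alpha}$ for $\alpha=1,\dots,N$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

Put $s=\eps^{3/2}t$, $s_0=\eps^{3/2}t_0$, and
\[ X(s)=\big(\eps\vec q(t),\eps^{-1/2}\vec v(t)\big),\qquad
 Y(s)=\big(\vec r(s),\vec u(s)\big). \]
Then $X(s_0)=Y(s_0)$, and in both pairs the second entry is the
$s$-derivative of the first. After division by $\sqrt\eps$, Lemma
\ref{balance} states that for $s\in[0,S]$
\begin{equation}\label{int}
 \frac{\partial\LD}{\partial u_\alpha}(X(s))
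 -\frac{\partial\LD}{\partial u_\alpha}(X(s_0))
 =\int_{s_0}^sds'\,\frac{\partial\LD}{\partial r_\alpha}(X(s'))+\Or(\eps^{3/2}).
\end{equation}
The comparison motion $Y$ obeys the same relation without the error term.

Let $\eta=\min\{C_*/4,1\}$. By (\ref{sep}) and Lemma \ref{apriori}, the closed
ball of radius $\eta$ about any $X(s)$ lies in the set where
$|r_\alpha-r_\beta|\ge C_*/2$ and $|u_\alpha|\le C_v+1$. On this set
$\partial\LD/\partial u_\alpha=m_\alpha u_\alpha+\eps P_\alpha(\vec r,\vec u)$,
and the first derivatives of $P_\alpha$ and $\partial\LD/\partial r_\alpha$ are
bounded uniformly in $\eps\le1$. In particular the Hessian of $\LD$ in
$\vec u$ is invertible there for small $\eps$, so (\ref{EL}) is a regular
initial value problem.

Consider the maximal subinterval of $[0,S]$ containing $s_0$ on which $Y$
exists and $\Delta=|X-Y|\le\eta$. We subtract the relations (\ref{int}) for
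$X$ and $Y$ to compare the velocities, and integrate the velocities to compare
the positions. The result is
\[ \Delta(s)\le C\eps\Delta(s)+C\,\Big|\int_{s_0}^sds'\,\Delta(s')\Big|
 +C\eps^{3/2}. \]
The first term is absorbed on the left, and Gronwall's lemma gives
$\Delta\le C\eps^{3/2}\le\eta/2$. Thus $Y$ stays in a compact set on which the
equation is regular, and $\Delta$ does not reach $\eta$. The subinterval is
therefore all of $[0,S]$. In the original variables, $\Delta\le C\eps^{3/2}$
is (\ref{com}).\hfill$\Box$\bigskip

\noindent{\bf Proof of Corollary \ref{cor}:} Suppose that (\ref{sep}) fails.
Let $t_1=S'\eps^{-3/2}$, $0<S'<S$, be the first time at which two particles
are at distance $C_*\eps^{-1}$. Their initial distance was at least
$2C_*\eps^{-1}$, so Lemma \ref{apriori} on $[0,t_1]$ gives
$S'\ge C_*/(2C_v)$. Hence $t_0\le t_1$ for small $\eps$, and Theorem
\ref{main} applies on $[0,t_1]$. It shows that all distances at time $t_1$ are
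at least $2C_*\eps^{-1}-2C\sqrt\eps>C_*\eps^{-1}$, a
contradiction.\hfill$\Box$

\section{Appendix A: Proof of Lemma \ref{apriori}}

From Section \ref{forces} we use only the notation and the exact formulas
(\ref{tau})--(\ref{me}).

\subsection{Comparing retarded and present values}

We say that $h(\xi,v,w)$ has \emph{degree} $p$ if it is smooth for $\xi\ne0$,
$|v|,|w|<1$, and positively homogeneous of degree $p$ in $\xi$. Thus $\tau$
has degree $1$, while $\zeta$ and $U$ have degree $-1$. The operator
\[ D=\tau\nabla_\xi-\nabla_v \]
preserves the degree.

Suppose that up to time $t$ all speeds are at most $1/5$ and all
accelerations at most $a$. From (\ref{ret}) we get
$\bar\tau\le|\xi|+\bar\tau/5$ and
$\bar\xi-\xi=q_\beta(t)-q_\beta(t-\bar\tau)-\bar\tau\bar v$. Hence
$\bar\tau\le\frac54|\xi|$,
$|\bar\xi-\xi|\le\frac25\bar\tau\le\frac12|\xi|$, and
\begin{equation}\label{incr}
 \bar\xi-\xi=\bar\tau^2\int_0^1d\theta\,\theta\,\dot v_\beta(t-\theta\bar\tau),
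 \qquad
 \bar v-v=-\bar\tau\int_0^1d\theta\,\dot v_\beta(t-\theta\bar\tau).
\end{equation}
On the segment from $(\xi,v)$ to $(\bar\xi,\bar v)$ the first entry has length
between $\frac12|\xi|$ and $\frac32|\xi|$, and the second at most $1/5$. So
for $h$ of degree $p$ Taylor's formula gives
\begin{gather}
 |\bar h-h|\le C_h\,a\,|\xi|^{p+1},\label{T1}\\
 \big|\bar h-h-(\bar\xi-\xi)\cdot\nabla_\xi h-(\bar v-v)\cdot\nabla_vh\big|
 \le C_h\,a^2|\xi|^{p+2},\label{T2}
\end{gather}
where $C_h$ depends only on $h$.

Next we differentiate the equations $\tau=|\xi+\tau v|$ and
$\bar\tau=|x-q_\beta(t-\bar\tau)|$. With (\ref{tau}) this yields
\begin{equation}\label{dtau}
 \nabla_\xi\tau=\frac{\xi+\tau v}\sigma,\qquad
 \nabla_v\tau=\tau\nabla_\xi\tau,\qquad
 \nabla_x\bar\tau=\overline{\nabla_\xi\tau},\qquad
 \dot{\bar\tau}=(w-\bar v)\cdot\overline{\nabla_\xi\tau},
\end{equation}
the dot denoting the derivative along $x=q_\alpha(t)+z$. In particular
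$|\overline{\nabla_\xi\tau}|\le\frac54$ and $|\dot{\bar\tau}|\le\frac12$. Let
$\bar a=\dot v_\beta(t-\bar\tau)$. By (\ref{ret}) the differentials of $\bar v$
and $\bar\xi$ are $\bar a\,(dt-d\bar\tau)$ and
$dx-\bar v\,dt-\bar\tau\bar a\,(dt-d\bar\tau)$. Therefore, for scalar
$h=h(\xi,v)$ and off the null set $t=\bar\tau$,
\begin{equation}\label{chain}
 \nabla_x\bar h=\overline{\nabla_\xi h}
 +\big(\bar a\cdot\overline{Dh}\,\big)\,\overline{\nabla_\xi\tau},\qquad
 \frac d{dt}\bar h=(w-\bar v)\cdot\overline{\nabla_\xi h}
 -(1-\dot{\bar\tau})\,\bar a\cdot\overline{Dh}.
\end{equation}

\subsection{Bounding $|\dot v_\alpha(t)|$ and $|v_\alpha(t)|$}

Let $[0,t_1]$ be the largest initial part of $I$ on which all speeds are at
most $1/5$, and let $a=\max_\alpha\max_{[0,t_1]}|\dot v_\alpha|$. In (\ref{f})
we apply the first formula of (\ref{chain}) to $U$, with $w$ fixed, and the
second to the components of $\zeta v$. The terms containing $\bar a$ are
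bounded by a numerical multiple of $a/|\xi|$. The others add up to
$\overline{f_0}$, where
\[ f_0=-\big((w-v)\cdot\nabla_\xi\zeta\big)v-\nabla_\xi U \]
has degree $-2$ and is odd in $\xi$. By (\ref{T1}) there is thus a numerical
constant $C_0$ such that
\[ |f_{\alpha\beta}-f_0|\le C_0\,a/|\xi|\qquad\text{on }[0,t_1]. \]
For $\beta=\alpha$ the $g$-average of $f_0$ vanishes, and (\ref{me}) gives
$|F_{\alpha\alpha}|\le8\pi C_0\me a$. For $\beta\ne\alpha$ we have
$|\xi|^{-1}\le C\eps$, so $|F_{\alpha\beta}|\le C(\eps^2+\eps a)$. Also
$|\frac d{dt}(\gamma_\alpha v_\alpha)|\ge|\dot v_\alpha|$, since the Jacobian of
$v\mapsto\gamma v$ is $\gamma\,\mathrm{id}+\gamma^3v\otimes v\ge\mathrm{id}$.
With the choice $\kappa=1/(16\pi C_0)$, (\ref{eom}) and (\ref{small}) imply
\[ a\le\tfrac12a+C\eps a+C\eps^2. \]
Hence $a\le C\eps^2$. Integrating from (\ref{data}) over a time at most
$T\eps^{-3/2}$, we find $|v_\alpha|\le C_v\sqrt\eps<1/5$ on $[0,t_1]$. It
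follows that $[0,t_1]=I$.\hfill$\Box$

\section{Appendix B: Proof of Lemma \ref{point}}

By Lemma \ref{apriori}, formulas (\ref{incr})--(\ref{chain}) hold on $I$ with
$a=C\eps^2$. The following integration by parts takes the place of a bound on
$\ddot v_\beta$.

\begin{lemma}\label{delay}
Let $K(\xi,v,w)$ be a matrix of degree $-1$. Then, uniformly in
$\theta\in[0,1]$,
\[ K\,\dot v_\beta(t-\theta\bar\tau)\simeq K\,\dot v_\beta(t). \]
\end{lemma}

\noindent{\bf Proof:} We have $|w-v|=|\dot\xi|\le C\eps^{3/2}|\xi|$. Indeed,
$\dot\xi=0$ if $\beta=\alpha$, and otherwise $|\dot\xi|\le C\sqrt\eps$ and
$|\xi|\ge C_*/(2\eps)$. Since $|v-\bar v|\le C\eps^2|\xi|$, the last formula of
(\ref{dtau}) and the homogeneity of $K$ give
\[ |\dot{\bar\tau}|\le C\eps^{3/2}|\xi|,\qquad|K|\le C|\xi|^{-1},\qquad
 |\dot K|\le C\eps^{3/2}|\xi|^{-1}. \]
Let $b=v_\beta(t)-v_\beta(t-\theta\bar\tau)$, so that $|b|\le C\eps^2|\xi|$.
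This function is continuous and piecewise $C^1$, because $t-\theta\bar\tau$ is
$C^1$ and strictly increasing. By the product rule,
\[ K\big(\dot v_\beta(t)-\dot v_\beta(t-\theta\bar\tau)\big)
 =\frac d{dt}(Kb)-\dot Kb-\theta\,\dot{\bar\tau}\,K\dot v_\beta(t-\theta\bar\tau). \]
Here $Kb=\Or(\eps^2)$ and the last two terms are $\Or(\eps^{7/2})$, the powers
of $|\xi|$ cancelling each time. Now apply (\ref{drop}).\hfill$\Box$\bigskip

We turn to the two terms of (\ref{f}). Since $\zeta v$ has degree $-1$,
(\ref{T1}) shows that $\overline{\zeta v}-\zeta v=\Or(\eps^2)$. Hence
\begin{equation}\label{first}
 \frac d{dt}\,\overline{\zeta v}\simeq\frac d{dt}(\zeta v).
\end{equation}
For $\nabla_x\overline U$ we start from (\ref{chain}) and expand
$\overline{\nabla_\xi U}$ by (\ref{T2}), with $p=-2$, and (\ref{incr}). In the
coefficients of the accelerations we then remove the bars from $\bar\tau$,
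$\bar\tau^2$ and $\overline{\nabla_\xi\tau\otimes DU}$. By (\ref{T1}) this
changes each coefficient by $\Or(\eps^2)$. We obtain
\begin{align*}
 \nabla_x\overline U={}&\nabla_\xi U
 +\int_0^1d\theta\,\big(\dot v_\beta(t-\theta\bar\tau)\cdot
 (\theta\tau^2\nabla_\xi-\tau\nabla_v)\big)\nabla_\xi U\\
 &+\big(\dot v_\beta(t-\bar\tau)\cdot DU\big)\nabla_\xi\tau+\Or(\eps^4).
\end{align*}
Every acceleration here is multiplied by a matrix of degree $-1$. Lemma
\ref{delay} removes the delays, and integration over $\theta$ leaves
\begin{align}\label{second}
 \nabla_x\overline U&\simeq\nabla_\xi U
 +\big(\dot v\cdot(\tfrac12\tau^2\nabla_\xi-\tau\nabla_v)\big)\nabla_\xi U
 +(\dot v\cdot DU)\nabla_\xi\tau\nonumber\\
 &=\nabla_\xi\Big(U+\dot v\cdot\big(\tfrac12\tau^2\nabla_\xi U
 -\tau\nabla_vU\big)\Big).
\end{align}

It remains to eliminate $\tau$. By (\ref{tau}),
$4\pi\tau\zeta=(1+\xi\cdot v/\sigma)/(1-v^2)$. Differentiating this and
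(\ref{zeta}), we find
\begin{equation}\label{ident}
 \nabla_\xi(\tau\zeta)=\frac{\xi^2v-(\xi\cdot v)\xi}{4\pi\sigma^3}=\nabla_v\zeta.
\end{equation}
Together with $\nabla_v\tau=\tau\nabla_\xi\tau$ this gives
$\nabla_v(\tau\zeta)=\tau\nabla_v\zeta+\tau\zeta\nabla_\xi\tau
=2\tau\nabla_v\zeta-\tau^2\nabla_\xi\zeta$. For $U=(1-w\cdot v)\zeta$ it
follows that
\[ \tfrac12\tau^2\nabla_\xi U-\tau\nabla_vU
 =-\tfrac12(1-w\cdot v)\nabla_v(\tau\zeta)+\tau\zeta\,w. \]
We insert this in (\ref{second}) and use (\ref{ident}) once more:
\[ \nabla_x\overline U\simeq(1-w\cdot v)
 \Big(\nabla_\xi\zeta-\frac12(\dot v\cdot\nabla_v)\nabla_v\zeta\Big)
 +(w\cdot\dot v)\nabla_v\zeta. \]
With (\ref{f}) and (\ref{first}) this is (\ref{key}).\hfill$\Box$

\end{document}
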